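# Blow-up and a sharp global existence threshold for the modified Camassa–Holm equation on a nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Yang, Fan and Liu (arXiv:2207.12711) asserts that the modified Camassa–Holm equation has a global solution for every initial momentum $m_0>0$ with $m_0-1\in H^{2,1}\cap H^{1,2}$. This statement is false: the solution with $m_0=1+160\operatorname{sech}^2(160x)$ blows up before time $1/32$. We prove a corrected theorem without inverse scattering. For all the data above, the equation for $1/m$ in the mass variable has a unique global solution in the same weighted space, and $m$ exists exactly as long as this solution stays positive. The original conclusion holds in full when an explicit conserved energy is below a threshold, and the threshold is sharp.

## 1. Introduction

Consider the Cauchy problem
$$
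m_t+(vm)_x=0,\qquad v=u^2-u_x^2,\qquad u=\tfrac12e^{-|\cdot|}*m,\qquad m(0)=m_0, \tag{1}
$$
so that $m=u-u_{xx}$. Write $\langle x\rangle=(1+x^2)^{1/2}$ and $\|f\|_{(k)}=\|\langle x\rangle^kf\|_{2}$. Let $Z=H^{2,1}(\mathbb R)\cap H^{1,2}(\mathbb R)$, with norm
$$
\|f\|_Z=\|f\|_{(2)}+\|f'\|_{(2)}+\|f''\|_{(1)}.
$$
Call $m_0$ *admissible* if $m_0>0$ and $m_0-1\in Z$. A *solution* on $[0,T)$ means a distributional solution of (1) with $m-1\in C([0,T);H^2)$.

Theorem 1.1 of Yang, Fan and Liu [10] is the following statement.

> **Claim.** For every admissible $m_0$, problem (1) has a unique global solution with $m-1\in C([0,\infty);Z)$.

The Claim cannot be proved as stated, because it is false.

**Theorem 1 (counterexample).** *Let $N\ge160$ and $m_0=1+N\operatorname{sech}^2(Nx)$. Then $m_0$ is admissible, and every solution on $[0,T)$ with this datum has $T<5/N$. The same bound holds for all admissible data sufficiently close to $m_0$ in $L^\infty$.*

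### The corrected statement

Given an admissible $m_0$, let $X_0$ be the inverse of the mass variable $x\mapsto y=\int_0^xm_0$. Put
$$
q_0=X_0'=1/(m_0\circ X_0).
$$
For any real function $q$ with $q-1\in H^1$, positive or not, define
$$
A[q](y)=\int_y^\infty e^{-\int_y^zq}\,dz,\qquad B[q](y)=\int_{-\infty}^y e^{-\int_z^yq}\,dz. \tag{2}
$$
We will see that (1) becomes
$$
q_t=A[q]-B[q]. \tag{3}
$$

**Theorem 2 (all admissible data).**

*(a) For every initial value in $1+Z$, equation (3) has a unique solution with $q-1\in C^1(\mathbb R;Z)$.*

*(b) Let $m_0$ be admissible. Then $q_0\in1+Z$. Let $q$ solve (3) with $q(0)=q_0$, and set*
$$
T^*=\inf\{t\ge0:\ \inf_yq(t,y)\le0\}\in(0,\infty].
$$
*Problem (1) has a solution with $m-1\in C([0,T^*);Z)$, and every solution with datum $m_0$ is a restriction of it. The functions $u$ and $u_x$ are uniformly bounded. If $T^*<\infty$, then $\|m(t)\|_\infty\to\infty$ as $t\uparrow T^*$.*

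Thus the conclusion of the Claim holds if and only if $q$ stays positive. To obtain a condition that can be read from the datum, define for $a\ge0$
$$
\mathcal E_a(m)=\int_{\mathbb R}\left(\frac{m_x^2}{m^5}+\frac{(m-1)^2(1+2m+am^2)}{4m^3}\right)dx,
\qquad
c_a=2\int_0^1(1-s)\sqrt{s^2+2s+a}\,ds.
$$
In particular, $c_1=4/3$ and $c_0=2\sqrt3-2\log(2+\sqrt3)$.

**Theorem 3 (sharp threshold).** *Let $a\ge0$.*

*(a) If $m_0$ is admissible and $\mathcal E_a(m_0)<c_a$, then (1) has a unique global solution. It satisfies $m-1\in C([0,\infty);Z)$ and $\sup_{t\ge0}\|m(t)\|_\infty<\infty$.*

*(b) For every $\varepsilon>0$ there is an admissible $m_0$ with $\mathcal E_a(m_0)<c_a+\varepsilon$ and $T^*<\varepsilon$.*

For example, the Claim becomes true under the additional hypothesis
$$
\int_{\mathbb R}\left(\frac{(m_0')^2}{m_0^5}+\frac{(m_0^2-1)^2}{4m_0^3}\right)dx<\frac43,
$$
and $4/3$ cannot be increased. This hypothesis holds whenever $\|m_0-1\|_{H^1}\le2/5$, since then $m_0>0.7$ and the integral is at most $6\|m_0-1\|_{H^1}^2<1$. The weighted norms may be arbitrarily large. Section 6 shows that the condition with $a=0$ covers a neighbourhood of every smooth solitary wave.

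### Previous work and what is new

On the zero background, finite-time blow-up is due to Gui, Liu, Olver and Qu [6]; see also Chen, Liu, Qu and Zhang [2] and the explicit data of Geba [5]. For compactly supported momentum, Gao and Liu [4] developed the Lagrangian formulation. They factored the velocity into two one-sided integrals and identified the lifespan with the first zero of the Jacobian. Theorem 1 uses the same blow-up mechanism, and Theorem 2(b) is the analogue of their description.

On a nonzero background, Matsuno [7] used the mass variable and found smooth solitons and conservation laws. Boutet de Monvel, Karpenko and Shepelsky [1] developed the Riemann–Hilbert formalism. Deng, Lafortune and Liu [3] proved orbital stability of the solitary waves; they assume local well-posedness and quote the Claim for global existence. Each $\mathcal E_a$ is a linear combination of the three conserved integrals used in [3].

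Pelinovsky and Sakovich [9] used conserved quantities to keep a change of variables nondegenerate for the short-pulse equation. Our inequality (11) is the classical one of Modica and Mortola [8].

To my knowledge, the new results are the refutation of the Claim, the elementary global solution of (3) without a sign condition, and the sharp thresholds. The proofs use only calculus, the one-dimensional Sobolev embedding, and the basic theory of ordinary differential equations in Banach spaces. They use no result from the papers above.

### Where the argument of [10] fails

The Riemann–Hilbert problem in [10] produces $\eta=1-1/m$ and $x=y+2\log\alpha_1$ as functions of $(t,y)$. A bound on $\eta$ does not bound $m$. To bound $m$, Section 4 of that paper uses, after Lemma 4.2, the formula
$$
\partial_x=(1+2\partial_y\alpha_1/\alpha_1)\,\partial_y.
$$
The chain rule gives instead
$$
\partial_x=(1+2\partial_y\alpha_1/\alpha_1)^{-1}\partial_y.
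$$
The factor in parentheses is the Jacobian $\partial x/\partial y=1/m$, which is our $q$. The argument needs a positive lower bound for it, and Theorem 1 shows that there is none in general.

## 2. Characteristics and the counterexample

Let $m$ be any solution on $[0,T)$ with an admissible datum. Then $v-1\in C([0,T);H^3)$ and $m_t=-(vm)_x\in C([0,T);H^1)$. Hence $m$ is $C^1$. Also, $v$ and $v_x=2mu_x$ are continuous, and are bounded on compact time intervals. The flow
$$
X_t=v(t,X),\qquad X(0,y)=X_0(y)
$$
therefore consists of increasing $C^1$ diffeomorphisms of $\mathbb R$.

Put $q=X_y>0$. Then $q_t=v_x(t,X)q$, so (1) gives $\partial_t\big(m(t,X)q\big)=0$. Thus
$$
m(t,X(t,y))\,q(t,y)=1. \tag{4}
$$
The convolution formula for $u$ gives
$$
(u+u_x)(x)=\int_x^\infty e^{x-\xi}m(\xi)\,d\xi,\qquad
(u-u_x)(x)=\int_{-\infty}^xe^{\xi-x}m(\xi)\,d\xi. \tag{5}
$$
Substitute $\xi=X(t,z)$, so that $m\,d\xi=dz$ by (4). With $A=A[q]$ and $B=B[q]$, we obtain
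$$
\begin{aligned}
(u+u_x)(t,X)&=\int_y^\infty e^{X(t,y)-X(t,z)}\,dz=A,\\
(u-u_x)(t,X)&=\int_{-\infty}^y e^{X(t,z)-X(t,y)}\,dz=B.
\end{aligned} \tag{6}
$$
Consequently
$$
X_t=AB>0,\qquad q_t=2u_x(t,X)=A-B. \tag{7}
$$

**Proof of Theorem 1.** The datum is admissible because $m_0-1$ is a positive Schwartz function. Suppose that a solution exists on $[0,T)$ with $T\ge5/N$. Write $A_0,B_0$ for the initial values of $A,B$.

*Step 1: $A$ and $B$ change slowly.* Let $\sigma(t)=\int_0^t\|v(\tau)\|_\infty\,d\tau$. By (7), $0\le X(t,y)-X_0(y)\le\sigma(t)$ for all $y$. Each exponent in (6) therefore differs from its initial value by at most $\sigma$, and
$$
e^{-\sigma}\le A/A_0\le e^{\sigma},\qquad e^{-\sigma}\le B/B_0\le e^\sigma.
$$
Since $\int(m_0-1)=2$, we have $0<u(0,\cdot)\le2$, and hence $A_0B_0\le4$. It follows that $\sigma'=\sup_yAB\le4e^{2\sigma}$. Integrating gives
$$
e^{-2\sigma(t)}\ge1-8t\ge\tfrac34\qquad\text{for }0\le t<5/N\le\tfrac1{32}.
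$$

*Step 2: choice of a characteristic.* Choose $x_0=X_0(y_0)$ with $\tanh(Nx_0)=3/4$. Then $e^{2Nx_0}=7$ and $m_0(x_0)=1+7N/16$. By (5),
$$
A_0(y_0)\le1+\int_{x_0}^\infty(m_0-1)=\frac54,
$$
$$
B_0(y_0)\ge1+e^{-2x_0}\int_{-x_0}^{x_0}(m_0-1)=1+\frac32\,7^{-1/N}>\frac73.
$$
The last inequality follows from $7^{-1/N}\ge1-2/N>8/9$.

*Step 3: $q$ reaches zero.* For $0\le t<5/N$, the first two steps give
$$
q_t(t,y_0)\le e^{\sigma}\big(A_0(y_0)-e^{-2\sigma}B_0(y_0)\big)
\le e^\sigma\Big(\frac54-\frac34\cdot\frac73\Big)\le-\frac12.
$$
Since $q(0,y_0)<16/(7N)$, we get $q(t,y_0)<0$ at $t=32/(7N)<5/N$. This contradicts $q>0$.

We used only four inequalities for the datum:
$$
\|u(0)\|_\infty\le2,\quad (u+u_x)(0,x_0)\le\tfrac54,\quad (u-u_x)(0,x_0)\ge\tfrac73,\quad m_0(x_0)>\tfrac{7N}{16}.
$$
All four are strict for our $m_0$. By (5), they persist under small perturbations in $L^\infty$. ∎

## 3. The flow in the mass variable is global

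If $\|q-1\|_{H^1}\le R$, then for $s\ge0$
$$
\int_y^{y+s}q\ \ge\ s-R\sqrt s\ \ge\ \frac s2-\frac{R^2}2. \tag{8}
$$
So the integrals (2) converge whatever the sign of $q$, and $0<A,B\le2e^{R^2/2}$. Differentiating them gives
$$
A_y=qA-1,\qquad B_y=1-qB. \tag{9}
$$
Note also that $A[1]=B[1]=1$.

**Lemma 4.** *Suppose that $\|q-1\|_{H^1}\le R$ and $\|\tilde q-1\|_{H^1}\le R$. Put $h=q-\tilde q$ and $D=A[q]-A[\tilde q]$. Then*
$$
\|D\|_2\le C_R\|h\|_2,\qquad\text{and}\qquad\|D\|_Z\le C_R\|h\|_Z\quad\text{if }h\in Z.
$$
*The same bounds hold for $B$.*

**Proof.** By (8) and the mean value theorem,
$$
|D(y)|\le C_R\int_0^\infty e^{-s/2}\int_0^s|h(y+r)|\,dr\,ds
=2C_R\int_0^\infty e^{-r/2}|h(y+r)|\,dr.
$$
Since $\langle y\rangle\le(1+r)\langle y+r\rangle$, Minkowski's inequality gives $\|D\|_{(k)}\le C_R\|h\|_{(k)}$ for $k=0,2$.

Write $\tilde A=A[\tilde q]$. By (9),
$$
D'=qD+h\tilde A,\qquad D''=q'D+qD'+h'\tilde A+h\tilde A'.
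$$
The functions $q$, $\tilde A$ and $\tilde A'$ are bounded by $C_R$. This gives $\|D'\|_{(2)}\le C_R\|h\|_{(2)}$, and bounds the last three terms of $D''$ in $\|\cdot\|_{(1)}$ by $C_R\|h\|_Z$. For the first term, the Sobolev embedding gives
$$
\|q'D\|_{(1)}\le R\,\|\langle y\rangle D\|_\infty\le C_R\big(\|D\|_{(2)}+\|D'\|_{(2)}\big)\le C_R\|h\|_Z.
$$
The reflection $y\mapsto-y$ exchanges $A$ and $B$. ∎

**Proof of Theorem 2(a).** By Lemma 4, the map $q-1\mapsto A[q]-B[q]$ takes $Z$ to $Z$ and is Lipschitz on bounded sets. Picard's theorem gives a unique local solution of (3), which continues as long as $\|q-1\|_Z$ stays bounded.

Put $S=A+B$. Equations (3) and (9) give
$$
(AB)_y=q_t,\qquad S_y=qq_t,\qquad q_{ty}=qS-2. \tag{10}
$$
Hence
$$
\partial_t(q-1)^2=2(S-AB)_y,\qquad
\partial_t\Big(q_y^2+\tfrac14(q^2-1)^2\Big)=\big((q^2-1)S-4q\big)_y.
$$
The functions $q,A,B$ lie in $1+Z$, so they tend to $1$ as $y\to\pm\infty$. Both right-hand sides therefore have integral zero. For real $a$, define
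$$
W_a(s)=\tfrac14(s^2-1)^2+\tfrac{a-1}4(s-1)^2=\tfrac14(s-1)^2(s^2+2s+a),
$$
$$
E_a[q]=\int_{\mathbb R}\big(q_y^2+W_a(q)\big)\,dy.
$$
We have shown that every $E_a$ is conserved.

Since $W_5(s)\ge(s-1)^2$, we have $\|q(t)-1\|_{H^1}^2\le E_5[q(0)]$. Lemma 4 with $\tilde q=1$ now gives $\|q_t\|_Z\le C\|q-1\|_Z$, with $C$ independent of $t$. By Gronwall's inequality, the solution exists for all $t\in\mathbb R$. ∎

## 4. Returning to the variable $x$

The following lemma handles the change of variables in both directions. Primes denote spatial derivatives.

**Lemma 5.** *Let $I$ be an interval, and let $f>0$ satisfy $f-1\in C(I;Z)$. Let $\phi(t,\cdot)$ be a primitive of $f(t,\cdot)$, with $\phi(t,0)$ continuous in $t$. Put $\psi(t,\cdot)=\phi(t,\cdot)^{-1}$ and $g=\psi'=1/(f\circ\psi)$. Then $g-1\in C(I;Z)$. The same holds with $H^2$ in place of $Z$.*

**Proof.** We may assume that $I$ is compact. The functions $f$ and $f'$ are continuous in $t$ with values in $L^\infty$. So is $1/f$, because $\inf f(t,\cdot)$ is positive and continuous in $t$.

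The functions $g-1$, $g'$ and $g''$ are the compositions with $\psi$ of
$$
\frac{1-f}{f},\qquad-\frac{f'}{f^3},\qquad-\frac{f''}{f^4}+\frac{3(f')^2}{f^5}.
$$
These three expressions are continuous in $t$ in the norms $\|\cdot\|_{(2)}$, $\|\cdot\|_{(2)}$ and $\|\cdot\|_{(1)}$, respectively.

The maps $\psi(t,\cdot)$ are uniformly bi-Lipschitz and depend continuously on $t$, locally uniformly in space. Moreover, $\langle\psi(t,x)\rangle$ is uniformly comparable to $\langle x\rangle$. Thus the operators $h\mapsto h\circ\psi(t,\cdot)$ are uniformly bounded in each norm $\|\cdot\|_{(k)}$. They are also strongly continuous in $t$: this is clear for $h\in C_c(\mathbb R)$, and follows in general by density. This proves the assertion for $Z$. For $H^2$, omit the weights. ∎

**Proof of Theorem 2(b).** Lemma 5 with $f=m_0$ shows that $q_0\in1+Z$. Let $q$ be the global solution of (3). The function $t\mapsto\inf_yq(t,y)$ is continuous and is positive at $t=0$, so $T^*>0$.

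*Existence.* Define
$$
X(t,y)=X_0(y)+\int_0^t(AB)(\tau,y)\,d\tau.
$$
Then $X$ is $C^1$, and $X_y=q$ by (10). For $0\le t<T^*$, the map $X(t,\cdot)$ is an increasing diffeomorphism of $\mathbb R$. Its inverse $Y(t,\cdot)$ is $C^1$ in $(t,x)$.

Set $m=Y_x=1/q(t,Y)$. Then $m(0)=m_0$, and $m-1\in C([0,T^*);Z)$ by Lemma 5. Identity (4) holds by construction. Hence (6) holds for $u=\frac12e^{-|\cdot|}*m$, and $X_t=AB=v(t,X)$. Differentiating $Y(t,X(t,y))=y$ in $t$ gives
$$
Y_t+vm=0.
$$
The distributional $x$-derivative of this identity is (1).

*Uniqueness.* Let $\tilde m$ be any solution on $[0,T)$ with datum $m_0$. Section 2 gives its flow $\tilde X$ and a positive function $\tilde q=\tilde X_y$, which satisfies (3) pointwise with $\tilde q(0)=q_0$. By (4), the inverse of $\tilde X(t,\cdot)$ is a primitive of $\tilde m(t,\cdot)$. Lemma 5 therefore gives $\tilde q-1\in C([0,T);H^2)$.

The $L^2$ estimate of Lemma 4 and Gronwall's inequality now give $\tilde q=q$ on $[0,T)$. Since $\tilde q(t,\cdot)$ is positive and tends to $1$ at infinity, $T\le T^*$. Finally, (7) gives $\tilde X=X$, and (4) gives $\tilde m=m$.

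*Bounds.* The uniform $H^1$ bound on $q-1$ bounds $A$ and $B$, and hence $u$ and $u_x$ by (6). Also $\|m(t)\|_\infty=1/\inf_yq(t,y)$, which tends to infinity as $t\uparrow T^*$ if $T^*<\infty$. ∎

## 5. The sharp threshold

Under the change of variables above, $dy=m\,dx$, $q=1/m$ and $q_y=-m_x/m^3$. Therefore $\mathcal E_a(m)=E_a[q]$. For $a\ge0$ we have $W_a\ge0$ on $[0,\infty)$, and
$$
c_a=4\int_0^1\sqrt{W_a(s)}\,ds.
$$

**Proof of Theorem 3(a).** Since $0\le\mathcal E_a(m_0)<c_a$, there is a unique $\delta\in(0,1]$ such that
$$
4\int_\delta^1\sqrt{W_a(s)}\,ds=\mathcal E_a(m_0).
$$
Let $0\le t<T^*$, and suppose that $q(t,y_1)=r<1$ at some point. On each side of $y_1$, the positive function $q(t,\cdot)$ passes from $r$ to the limit $1$. Hence
$$
\mathcal E_a(m_0)=E_a[q(t)]\ge2\int_{\mathbb R}|q_y|\sqrt{W_a(q)}\,dy\ge4\int_r^1\sqrt{W_a(s)}\,ds. \tag{11}
$$
Thus $r\ge\delta$. So $q\ge\delta$, and $0<m\le1/\delta$, throughout $[0,T^*)$. Theorem 2(b) gives $T^*=\infty$ and the remaining assertions. ∎

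**Proof of Theorem 3(b).** We construct a profile that touches zero with almost minimal energy, and then solve (3) backward in time.

Define an increasing function $Q:[0,\infty)\to[0,1)$ by
$$
y=\int_0^{Q(y)}\frac{ds}{\sqrt{W_a(s)}}.
$$
The integral converges at $0$, even when $a=0$, and diverges logarithmically at $1$. We have $Q(0)=0$, $Q'=\sqrt{W_a(Q)}$ and $Q''=\frac12W_a'(Q)$. Thus $Q$ is smooth on $[0,\infty)$, and $1-Q$, $Q'$ and $Q''$ decay exponentially. Moreover,
$$
E_a[Q(|\cdot|)]=4\int_0^\infty Q'\sqrt{W_a(Q)}\,dy=c_a.
$$

Fix a nonzero function $\chi\ge0$ in $C_c^\infty((0,\infty))$. For $\theta>0$, set
$$
p(y)=Q\big(\sqrt{y^2+\theta^2}-\theta\big)+\theta\chi(y).
$$
Then $p-1\in Z$, $p(0)=0$, and $p>0$ elsewhere. By dominated convergence, $E_a[p]\to c_a$ as $\theta\to0$. Fix $\theta$ so that $E_a[p]<c_a+\varepsilon$.

Let $q$ be the solution of (3) with $q(0)=p$. We have $p(y)\ge p(-y)$ for $y>0$, with strict inequality on an interval. Therefore
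$$
q_t(0,0)=\int_0^\infty\Big(e^{-\int_0^sp}-e^{-\int_{-s}^0p}\Big)\,ds<0.
$$
By continuity, $q_t<0$ on $[-\ell,0]\times[-\ell,\ell]$ for some $\ell>0$. Hence $q(-\tau,y)>p(y)\ge0$ for $|y|\le\ell$ and $0<\tau\le\ell$. On $|y|\ge\ell$, the function $p$ has a positive lower bound, and $q(-\tau,\cdot)\to p$ uniformly as $\tau\to0$. So we can choose $\tau\in(0,\varepsilon)$ such that $q(-\tau,\cdot)>0$ on all of $\mathbb R$.

Put $X_0(y)=\int_0^yq(-\tau,z)\,dz$ and $m_0=(X_0^{-1})'$. By Lemma 5, $m_0$ is admissible. Its associated solution of (3) is $q(t-\tau,y)$, which vanishes at $(t,y)=(\tau,0)$. Thus $T^*\le\tau<\varepsilon$, while $\mathcal E_a(m_0)=E_a[p]<c_a+\varepsilon$. ∎

## 6. Solitary waves lie below the threshold

Smooth solitary waves on the background $1$ exist for speeds $3<c<9$ [3, Theorem 1.1]. The Claim is used in [3] to obtain global existence near them. The next result shows that this application remains valid.

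**Proposition 6.** *Let $m=\mu(x-ct)$ be a nonconstant solution with $\mu$ admissible. Then $\mathcal E_0(\mu)<c_0$. Consequently, every admissible datum sufficiently close to $\mu$ in $H^1$ has a global solution.*

**Proof.** Integrating (1) gives $(c-v)m=\gamma$, where $\gamma=c-1$. If $\gamma=0$, then $2mu_x=v_x=0$ and $m$ is constant. So $\gamma\ne0$.

Since $Y_t+cY_x=(c-v)m=\gamma$, we have $Y(t,x)=Y(0,x-ct)+\gamma t$. Hence $q(t,y)=q_0(y-\gamma t)$. The last two identities in (10) become
$$
S=2-\tfrac\gamma2(q^2-1),\qquad-\gamma q_{yy}=qS-2.
$$
With $b=1-8/\gamma$, these give $q_{yy}=\frac12W_b'(q)$, and so $q_y^2=W_b(q)$.

By uniqueness for this second-order equation, $q$ never equals $1$. Thus $q^2+2q+b\ge0$, with equality exactly at the critical points. Since $q>0$, every critical point is a nondegenerate global minimum. So $q$ decreases from $1$ to a value $r\in(0,1)$ and then increases back to $1$, where $r^2+2r+b=0$.

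Put $\lambda=(1+r)/2\in(\frac12,1)$ and $\kappa=\sqrt{1-\lambda^2}\in(0,\frac{\sqrt3}2)$. Substituting $\rho=(1+s)/2$ gives
$$
\begin{aligned}
\mathcal E_0(\mu)&=2\int_r^1\frac{W_b(s)+W_0(s)}{\sqrt{W_b(s)}}\,ds
=8\int_\lambda^1\frac{(1-\rho)(2\rho^2-\lambda^2-\frac14)}{\sqrt{\rho^2-\lambda^2}}\,d\rho\\
&=\tfrac83\kappa^3+2\kappa-2\operatorname{artanh}\kappa.
\end{aligned}
$$
The last expression has derivative $2\kappa^2(3-4\kappa^2)/(1-\kappa^2)>0$ on $(0,\frac{\sqrt3}2)$, and it equals $c_0$ at $\kappa=\frac{\sqrt3}2$. Thus $\mathcal E_0(\mu)<c_0$. The final assertion follows from Theorem 3(a), because $\mathcal E_0$ is continuous on the positive functions in $1+H^1$. ∎

## References

1. A. Boutet de Monvel, I. Karpenko, D. Shepelsky, *A Riemann–Hilbert approach to the modified Camassa–Holm equation with nonzero boundary conditions*, J. Math. Phys. 61 (2020), 031504; arXiv:1911.07263.
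2. R. M. Chen, Y. Liu, C. Qu, S. Zhang, *Oscillation-induced blow-up to the modified Camassa–Holm equation with linear dispersion*, Adv. Math. 272 (2015), 225–251.
3. X. Deng, S. Lafortune, Z. Liu, *Orbital stability of smooth solitary waves for the modified Camassa–Holm equation*, arXiv:2412.19342.
4. Y. Gao, J.-G. Liu, *The modified Camassa–Holm equation in Lagrangian coordinates*, Discrete Contin. Dyn. Syst. Ser. B 23 (2018), 2545–2592; arXiv:1705.06562.
5. D.-A. Geba, *Ill-posedness in the critical Sobolev space for the Fokas–Olver–Rosenau–Qiao equation*, arXiv:2607.13259.
6. G. Gui, Y. Liu, P. J. Olver, C. Qu, *Wave-breaking and peakons for a modified Camassa–Holm equation*, Comm. Math. Phys. 319 (2013), 731–759.
7. Y. Matsuno, *Bäcklund transformation and smooth multisoliton solutions for a modified Camassa–Holm equation with cubic nonlinearity*, J. Math. Phys. 54 (2013), 051504.
8. L. Modica, S. Mortola, *Un esempio di Γ-convergenza*, Boll. Un. Mat. Ital. B (5) 14 (1977), 285–299.
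9. D. Pelinovsky, A. Sakovich, *Global well-posedness of the short-pulse and sine–Gordon equations in energy space*, Comm. Partial Differential Equations 35 (2010), 613–629.
10. Y. Yang, E. Fan, Y. Liu, *Existence of global solutions for the modified Camassa–Holm equation with a nonzero background*, arXiv:2207.12711. All statements about this paper refer to the arXiv text.
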